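\documentclass[a4paper,twocolumn,notitlepage,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket,times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}

\begin{document}

\title{Conflict-independent Dempster-Shafer fusion of quantum classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum classifiers can encode Dempster-Shafer mass functions, and the outputs of several classifiers can be fused by a circuit of polynomial size.
However, Dempster's rule keeps only the outcomes on which the classifiers agree, and these can be exponentially rare in the number $P$ of classifiers.
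In this work, we remove this exponential overhead and determine the cost of fusion.
If every class has plausibility at least $\eta$ in every source, then $\mathcal{O}(P^2/\eta)$ copies of the output states suffice on average to prepare the normalized fused state exactly, for any conflict and any number $n$ of classes.
We prove a matching lower bound, which classical post-processing of measurement outcomes already attains for the task of sampling.
Without any assumption on the plausibilities, the protocol is optimal among exact protocols on every input, up to a factor $P$ in the number of copies.
With access to the circuits and their inverses, we reduce the cost to $\tO(P\sqrt{n/\eta})$ calls.
For fixed $n$, this is optimal up to logarithms and gives a provable quadratic quantum advantage for Dempster-Shafer fusion in the black-box setting.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

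Parameterized quantum circuits (PQCs) are among the most widely studied models in quantum machine learning~\cite{cerezo}.
Basing decisions on such a model requires some account of how far each prediction can be trusted.
Dempster-Shafer theory (DST) gives such an account by placing \emph{masses} on sets of labels~\cite{dempster,shafer}.
Kempkes, Spiegelberg, van Nieuwenburg and Dunjko~\cite{kempkes} recently showed how to train a PQC whose basis state probabilities are these masses.
They proposed passing the outputs of $P$ trained circuits to the fusion circuit of Luo \emph{et al.}~\cite{luo}, whose size is polynomial in the number $n$ of classes although the masses range over $2^n$ sets.

However, the size of this circuit is only part of the cost.
The fused register holds the empty set whenever the sources conflict.
Dempster's rule discards this outcome and divides by the probability $Z$ of agreement.
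Each informative outcome therefore takes $1/Z$ runs on average, and $Z$ generally decays exponentially in $P$.
Moreover, Ref.~\cite{kempkes} leaves open whether quantum fusion has any provable advantage over classical processing.

Classical Monte Carlo methods face the same difficulty.
Methods for high conflict exist when the mass functions are listed explicitly~\cite{moral94,moral96}.
For state-space models, ensemble rejection sampling avoids exponentially small acceptance rates by recombining samples~\cite{ers}.
A quantum classifier, in contrast, supplies an unknown quantum state, and the best achievable cost of fusing such states has, to our knowledge, not been determined.

In this work, we give a fusion protocol whose cost does not depend on $Z$.
It is a coherent form of ensemble rejection sampling, and it returns exactly the state that post-selection would return.
Under a lower bound $\eta$ on the plausibilities, which the standard discounting operation enforces, it consumes $\mathcal{O}(P^2/\eta)$ copies.
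We show that no collective measurement does better, and we prove a second converse that applies to each individual input.
We then give an algorithm that calls the trained circuits and their inverses and, for fixed $n$, needs quadratically fewer calls.
This answers the question of quantum advantage in both black-box access models.
Table~\ref{tab:summary} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Method} & \textbf{Access} & \textbf{Cost}\\
\midrule
Post-selecting the circuit of~\cite{luo} & copies & $P/Z$\\
Theorem~\ref{thm:copies} & copies & $\mathcal{O}(P^2/\eta)$\\
Lower bound, Theorem~\ref{thm:lower} & copies & $\Omega(P^2/\eta)$\\
\midrule
Amplifying~\cite{bhmt} the circuit of~\cite{luo} & circuits & $\Theta(P/\sqrt Z)$\\
Theorem~\ref{thm:circuits} & circuits & $\tO(P\sqrt{n/\eta})$\\
Lower bound, Theorem~\ref{thm:lower} & circuits & $\Omega(P/\sqrt\eta)$\\
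\bottomrule
\end{tabular}
\caption{Copies or calls per normalized fused output, for $P$ sources, $n$ classes and plausibilities at least $\eta$. On the inputs used for the lower bounds, $Z=\Theta(\eta^{\lfloor P/2\rfloor})$.}
\label{tab:summary}
\end{table}

\section{Preliminaries}\label{s:background}

This section fixes the notation and the two access models.
Earlier work is reviewed in Appendix~\ref{A:related}.

\subsection{Dempster-Shafer theory}

Let $\calY=\{1,\dots,n\}$ with $n\ge2$.
A \emph{mass function} $m$ is a probability distribution on the subsets of $\calY$.
As in Ref.~\cite{kempkes}, we allow $m(\emptyset)>0$.
The singleton \emph{belief} of class $k$ is $m(\{k\})$, and its singleton \emph{plausibility} is $\sum_{C\ni k}m(C)$.

Consider sources $m_1,\dots,m_P$, and write $p_{jk}$ for the plausibility of class $k$ in source $j$.
Draw $C_j\sim m_j$ independently.
The \emph{conjunctive rule} gives the distribution $m_\cap$ of $C_1\cap\dots\cap C_P$.
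\emph{Dempster's rule} conditions this set on being nonempty:
\begin{equation}
m_\oplus(S)=\frac{m_\cap(S)}{Z}\quad(S\neq\emptyset),\qquad Z=1-m_\cap(\emptyset).
\end{equation}
We assume $Z>0$ throughout.
The conjunctive plausibility of class $k$ is $w_k=\prod_jp_{jk}$, and the union bound gives
\begin{equation}\label{eq:union}
\max_kw_k\le Z\le\sum_kw_k .
\end{equation}
Thus, if imperfect training leaves all plausibilities below $1-\gamma$, then $Z\le n(1-\gamma)^P$.
Every belief and plausibility of $m_\cap$ is at most $Z$, so estimating these quantities to a fixed additive precision eventually reveals nothing.

\emph{Discounting} at rate $\delta$ replaces the set drawn from a source by $\calY$ with probability $\delta$~\cite{shafer}.
We write $Z_\delta$ for the probability of agreement after all sources have been discounted at rate $\delta$.
We say that the sources have \emph{floor} $\eta$ if $p_{jk}\ge\eta$ for all $j$ and $k$.
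Any sources have floor $\eta$ after discounting at rate $\eta$.

\subsection{Fusion of quantum classifiers}

For a fixed input, classifier $j$ outputs a state $\rho_j$ on $n$ label qubits~\cite{kempkes}.
The basis state $\ket C$ has qubit $k$ set to one exactly when $k\in C$, and $m_j(C)=\Tr(\rho_j\ket C\!\bra C)$.
A source may also have work qubits, on which our projectors act as the identity.
Let $\Pi$ project onto the tuples $\ket{C_1,\dots,C_P}$ with nonempty intersection.
The \emph{normalized fused state} is
\begin{equation}\label{eq:fusedstate}
\rho_\oplus=\frac{\Pi(\rho_1\otimes\dots\otimes\rho_P)\Pi}{Z}.
\end{equation}
The circuit of Ref.~\cite{luo} writes the intersection into a new register using multi-controlled NOT gates.
Applied to $\rho_\oplus$, it gives the output of that circuit post-selected on agreement, and the new register encodes $m_\oplus$.

With \emph{copy access}, a procedure receives copies of the states $\rho_j$ and may process them jointly in any way.
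This includes every classical algorithm that works on measurement outcomes.
With \emph{circuit access}, $\rho_j=\ket{\psi_j}\!\bra{\psi_j}$ with $\ket{\psi_j}=U_j\ket0$, and a \emph{call} is one controlled use of one $U_j$ or $U_j^\dagger$.
In both cases we count the total over all sources.
The notation $\tO$ hides polylogarithmic factors in $n$, $P$, $1/\eta$ and the inverse error.

\section{Results}

\subsection{Exact fusion from copies}\label{s:copies}

Take $N$ copies of each source.
A basis state of these registers is a \emph{table} $T=(C_{j,i})$ with $P$ rows and $N$ columns.
A \emph{selection} $I=(i_1,\dots,i_P)\in[N]^P$ picks one entry in each row.
Define
\begin{equation}
S_I=\bigcap_jC_{j,i_j},\qquad \calA(T)=\{I:S_I\neq\emptyset\},
\end{equation}
and let $M(T)=|\calA(T)|$.
The table costs only $NP$ copies but contains $N^P$ selections, so it may contain agreeing selections even when $Z$ is exponentially small.

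Returning a uniformly random agreeing selection would bias the result.
It would also leave the selected registers correlated with the discarded ones.
Following Ref.~\cite{ers}, we use a weight that does not depend on the selected entries.
Let $T^I$ be the table in which these entries are replaced by $\calY$, and set
\begin{equation}\label{eq:kraus}
K_I=\sum_{T:\,I\in\calA(T)}\frac{\ket T\!\bra T}{\sqrt{M(T^I)}} .
\end{equation}
The protocol measures with Kraus operators $K_I$ and one further outcome that signals failure.
On outcome $I$, it returns the selected registers.

\begin{theorem}[Exact fusion from copies]\label{thm:copies}
For all states $\rho_1,\dots,\rho_P$ and all $N\ge1$, the following hold.
\begin{enumerate}
\item[(a)] The protocol is a valid measurement. On success it returns exactly $\rho_\oplus$, and its success probability satisfies
\begin{equation}\label{eq:success}
s\ge Z/Z_{1/N}.
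\end{equation}
\item[(b)] If the sources have floor $\eta$, then $s\ge e^{-P/(\eta N)}$. With $N=\lceil P/\eta\rceil$, repeating until success uses at most $eP\lceil P/\eta\rceil$ copies in expectation.
\item[(c)] The protocol can be implemented to diamond distance $\epsilon$ with $\mathrm{poly}(n,P,N,\log\frac1\epsilon)$ gates.
\item[(d)] If only a sample from $m_\oplus$ is required, each copy can be measured separately. A classical algorithm then returns an exact sample with the same probability $s$, in expected time $\mathrm{poly}(n,P,N)$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{A:copies}.
For $N=1$ we have $K_I=\Pi$, so ordinary post-selection is the first member of this family of protocols.

Parts (c) and (d) need an additional idea, because computing $M(T)$ is \#P-hard.
Already for $N=2$, it amounts to counting the solutions of a formula in disjunctive normal form.
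We avoid the count by realizing the required correction as the overlap of two states that can be prepared efficiently.

\begin{remark}
The floor need not be known.
Doubling $N$ after each failure preserves exactness.
Once $N\ge4P/\eta$, each attempt fails with probability at most $1/4$, so the expected total remains $\mathcal{O}(P^2/\eta)$.
\end{remark}

\subsection{Optimality}\label{s:optimality}

The next theorem shows that this number of copies cannot be improved, even for much weaker tasks.

\begin{theorem}[Worst-case lower bounds]\label{thm:lower}
Let $n,P\ge2$, $\eta\le1/20$ and $h=\lfloor P/2\rfloor$.
Suppose that, on all inputs with floor $\eta$, a procedure does one of the following:
\begin{itemize}
\item it samples from $m_\oplus$ to total variation distance $1/10$;
\item it returns a class of largest fused plausibility with probability at least $4/5$.
\end{itemize}
Then on some such input its expected cost is at least $h^2/(1620\,\eta)$ with copy access, and at least $h/(128\sqrt\eta)$ with circuit access.
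\end{theorem}

The proof is in Appendix~\ref{A:lower}.
Together with Theorem~\ref{thm:copies}, it fixes the copy complexity of Dempster's rule at $\Theta(P^2/\eta)$ for every $n\ge2$.
By part (d), this value is reached by separate measurements and classical post-processing.
Hence quantum processing of the output states gains at most a constant factor in the worst case.

Equation~\eqref{eq:success} holds without a floor, and we now show that the ratio appearing there is intrinsic to the problem.
Call a measurement on $N$ copies of each source an \emph{exact sampler} if, on every pure input, it either fails or returns a set whose distribution given success is $m_\oplus$.

\begin{theorem}[Optimality on every input]\label{thm:instance}
Fix an exact sampler with $N$ copies per source and any mass functions $m_1,\dots,m_P$.
Encode them as $\ket{\psi_j}=\sum_Ce^{i\varphi_{j,C}}\sqrt{m_j(C)}\ket C$ with independent uniform phases.
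The success probability, averaged over the phases, satisfies
\begin{equation}
\bar s\le e\,Z/Z_{1/(NP)} .
\end{equation}
\end{theorem}

This is also proved in Appendix~\ref{A:lower}.
With $NP$ copies per source, the protocol of Theorem~\ref{thm:copies} therefore succeeds with probability at least $\bar s/e$.
This holds for all mass functions, and even against a sampler tuned to the ones at hand.
Exact fusion is thus expensive only when a very small discount changes the agreement by a large factor.

\begin{remark}
Some assumption such as the floor is necessary.
Let $m_1(\{1\})=1$, and let $m_j(\{2\})=m_j(\calY)=1/2$ for $j\ge2$.
Then $Z=2^{1-P}$ and $Z_\delta\ge\delta$, so every exact sampler has $\bar s\le eNP\,2^{1-P}$.
\end{remark}

\subsection{Fusion with circuit access}\label{s:circuits}

A trained PQC is a known sequence of gates and can be run backwards.
This allows us to go below the bound for copies.

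\begin{theorem}[Fusion with circuit access]\label{thm:circuits}
Given a floor $\eta$ for the sources, $\rho_\oplus$ can be prepared to trace distance $\epsilon$ with
\begin{equation}
\tO\bigl(P\sqrt{n/\eta}\bigr)
\end{equation}
calls and $\mathrm{poly}(n,P,1/\eta,\log\frac1\epsilon)$ further gates.
\end{theorem}

The proof is in Appendix~\ref{A:circuits}.
Multiplying the amplitudes $\sqrt{p_{jk}}$ directly would produce the small number $\sqrt{w_k}$.
The algorithm instead accumulates the phases $p_{jk}^{-it}$, which multiply without loss of norm.
It converts them into amplitudes only after dividing out an estimate of $\max_kw_k$.

For fixed $n$, Theorems~\ref{thm:lower} and~\ref{thm:circuits} give $\widetilde\Theta(P/\sqrt\eta)$ calls, whereas every procedure based on output states or measurement outcomes needs $\Omega(P^2/\eta)$ runs of the circuits.
The advantage is quadratic and relies on no complexity assumption.
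An advantage remains as long as $n$ is smaller than $P^2/\eta$ by more than polylogarithmic factors.

\subsection{Post-processing of fused outputs}\label{s:postprocessing}

\paragraph{Beliefs and plausibilities.}
By Hoeffding's inequality, $\mathcal{O}(\epsilon^{-2}\log n)$ fused samples give all singleton beliefs and plausibilities of $m_\oplus$ to additive error $\epsilon$, with probability at least $0.99$.
These are the inputs to all three uncertainty measures of Ref.~\cite{kempkes}.
Under floor $\eta$, the total cost is $\mathcal{O}(P^2\log n/(\eta\epsilon^2))$ measurements in expectation.

\paragraph{Confident classifiers.}
A well-trained classifier may give wrong classes almost no plausibility.
This is harmless when one class $y$ is a clear winner.
Suppose that $p_{jy}\ge\eta$ for all $j$, and let $N=\lceil P/\eta\rceil$.
Denote by $w'_k$ the conjunctive plausibilities after discounting at rate $1/N$.
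If $w'_y\ge\sum_{k\ne y}w'_k$, then Eq.~\eqref{eq:union} gives
\begin{equation}
Z_{1/N}\le2w'_y\le2\Bigl(1+\frac1{\eta N}\Bigr)^Pw_y\le2eZ .
\end{equation}
Thus $s\ge1/(2e)$, with no floor on the other classes.

\paragraph{Disjunctive fusion.}
The disjunctive rule, used in the experiments of Ref.~\cite{kempkes}, takes the union of the sets $C_j$.
As $P$ grows, its mass can concentrate on the uninformative set $\calY$.
The union differs from $\calY$ exactly when the complements of the $C_j$ intersect.
After flipping all label qubits, our protocols therefore prepare the disjunctive combination conditioned on not being $\calY$.
The floor becomes the condition $p_{jk}\le1-\eta$.
The conditioning preserves the predicted class, since mass on $\calY$ adds equally to all singleton plausibilities.

\section{Discussion}

In this work, we studied the cost of applying Dempster's rule to the outputs of quantum classifiers.
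The fusion procedure proposed in Ref.~\cite{kempkes} is polynomial in the number of classes, but its normalization can be exponential in the number of sources.
Under a plausibility floor, we showed that the normalized state can be prepared at polynomial cost in both.
With copies, the optimal cost is $\Theta(P^2/\eta)$, and classical processing attains it for sampling.
With circuits and a fixed number of classes, the optimal cost is the square root of this, up to logarithms.

Our results have some limitations.
The advantage concerns black-box access, and it does not exclude a classical simulation that exploits the gates of a particular PQC.
We do not claim that the factor $\sqrt n$ in Theorem~\ref{thm:circuits} is optimal.
A factor $P$ also remains between Theorems~\ref{thm:copies} and~\ref{thm:instance} on individual inputs.
Enforcing a floor by discounting is a modeling choice that changes the fused masses.
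Finally, the coherent protocols require many qubits or deep circuits, and we have not tested any of the procedures numerically.
The classical variant needs no hardware beyond the classifiers themselves, and is the natural first candidate for such a test.

\begin{thebibliography}{99}
\bibitem{cerezo} M. Cerezo \emph{et al.}, Variational quantum algorithms, Nat. Rev. Phys. \textbf{3}, 625 (2021).
\bibitem{dempster} A. P. Dempster, Upper and lower probabilities induced by a multivalued mapping, Ann. Math. Stat. \textbf{38}, 325 (1967).
\bibitem{shafer} G. Shafer, \emph{A Mathematical Theory of Evidence} (Princeton University Press, 1976).
\bibitem{kempkes} M. Kempkes, J. Spiegelberg, E. van Nieuwenburg, and V. Dunjko, Uncertainty-aware quantum machine learning based on Dempster-Shafer theory, arXiv:2611.16903 (2026).
\bibitem{luo} H. Luo, Q. Zhou, L. Pan, Z. Li, and Y. Deng, Attribute fusion-based evidential classifier on quantum circuits, Quantum Mach. Intell. \textbf{8}, 51 (2026).
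\bibitem{moral94} S. Moral and N. Wilson, Markov chain Monte-Carlo algorithms for the calculation of Dempster-Shafer belief, in \emph{Proc. AAAI} (1994), p. 269.
\bibitem{moral96} S. Moral and N. Wilson, Importance sampling Monte-Carlo algorithms for the calculation of Dempster-Shafer belief, in \emph{Proc. IPMU} (1996).
\bibitem{ers} G. Deligiannidis, A. Doucet, and S. Rubenthaler, Ensemble rejection sampling, arXiv:2001.09188 (2020).
\bibitem{bhmt} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{orponen} P. Orponen, Dempster's rule of combination is \#P-complete, Artif. Intell. \textbf{44}, 245 (1990).
\bibitem{wilson} N. Wilson, A Monte-Carlo algorithm for Dempster-Shafer belief, in \emph{Proc. UAI} (1991).
\bibitem{klm} R. M. Karp, M. Luby, and N. Madras, Monte-Carlo approximation algorithms for enumeration problems, J. Algorithms \textbf{10}, 429 (1989).
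\bibitem{stumpf} T. Stumpf-F\'etizon and F. B. Gon\c{c}alves, Scalable Bernoulli factory MCMC for intractable marginalised posteriors, arXiv:2505.05438 (2025).
\bibitem{bfqc} Q. Zhou, G. Tian, and Y. Deng, BF-QC: Belief functions on quantum circuits, Expert Syst. Appl. \textbf{223}, 119885 (2023).
\bibitem{hexiao} H. He and F. Xiao, A new quantum Dempster rule of combination, arXiv:2304.14966 (2023).
\bibitem{xiao} F. Xiao, Y. Zhou, and W. Pedrycz, An adaptive quantum circuit of Dempster's rule of combination for uncertain pattern classification, Adv. Neural Inf. Process. Syst. \textbf{38}, 17848 (2025).
\bibitem{tbm} Q. Zhou, H. Luo, L. Pan, Y. Deng, and E. Boss\'e, Quantum information fusion and correction under the transferable belief model, arXiv:2410.08949 (2024).
\bibitem{orr} M. Ozols, M. Roetteler, and J. Roland, Quantum rejection sampling, arXiv:1103.2774 (2011).
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, Quantum singular value transformation and beyond, in \emph{Proc. STOC} (2019), full version arXiv:1806.01838.
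\bibitem{gilyenli} A. Gily\'en and T. Li, Distributional property testing in a quantum world, arXiv:1902.00814 (2019).
\bibitem{lchs} D. An, J.-P. Liu, and L. Lin, Linear combination of Hamiltonian simulation for nonunitary dynamics with optimal state preparation cost, Phys. Rev. Lett. \textbf{131}, 150603 (2023).
\bibitem{bbbv} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, Strengths and weaknesses of quantum computing, SIAM J. Comput. \textbf{26}, 1510 (1997).
\end{thebibliography}

\onecolumngrid
\appendix

\section{Related work}\label{A:related}

\paragraph{Fusion and exact sampling in classical computation.}
Evaluating Dempster's rule exactly is \#P-complete~\cite{orponen}.
Wilson's Monte Carlo method is efficient when the conflict is bounded~\cite{wilson}, and Moral and Wilson developed Markov chain and importance sampling methods for high conflict~\cite{moral94,moral96}.
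For explicitly listed masses, agreement is a union of $n$ product events, to which the technique of Karp, Luby and Madras applies~\cite{klm}.
Under a floor, such methods can be run on empirical mass functions to obtain approximate answers, and the predicted class can be found by estimating the factors of $w_k$ separately.
We do not regard polynomial-time classical approximation as a new result.

The closest precursor of Theorem~\ref{thm:copies} is the ensemble rejection sampling of Deligiannidis, Doucet and Rubenthaler~\cite{ers}.
The use of a bound that ignores the selected entries, and its analysis by Jensen's inequality, are due to them.
Their Proposition~4 gives an acceptance bound of the same form as part (b), for chain-structured weights that are bounded above and away from zero.
They evaluate the required sums by a forward recursion.
In Dempster's rule, the weight couples all sources and can vanish, and the sums are \#P-hard.
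We add the extension to quantum states, an implementation that never evaluates these sums, and the two converses.
Polynomial-cost exact acceptance tests for products of many unknown factors also appear in Ref.~\cite{stumpf}.

\paragraph{Fusion on quantum circuits.}
The encoding of masses in basis state probabilities is developed in Ref.~\cite{bfqc}, and circuits for combination rules are given in Refs.~\cite{hexiao,luo,xiao,tbm}.
Ref.~\cite{tbm} points out that its gate counts do not establish an end-to-end speedup.
Ref.~\cite{kempkes} supplies the input states through training and notes the absence of a classical hardness result.
We are not aware of an earlier preparation of the state in Eq.~\eqref{eq:fusedstate} at a cost polynomial in $P$, or of a lower bound for the task.
Amplitude amplification~\cite{bhmt} and quantum rejection sampling~\cite{orr}, applied to the joint state of the sources, reduce $1/Z$ to $1/\sqrt Z$, which is still exponential.
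Theorem~\ref{thm:circuits} is built from singular value transformation~\cite{gslw}, the approximation of the logarithm in Ref.~\cite{gilyenli}, and a smoothed form of the Cauchy integral used in Ref.~\cite{lchs}.

\section{Proof of Theorem~\ref{thm:copies}}\label{A:copies}

We use \emph{fixed-point amplitude amplification} in the following form~\cite{gslw}.
Suppose that a unitary prepares a vector whose projection onto a known subspace has norm at least $a$.
Then the normalized projection, including its phase, can be prepared to Euclidean error $\xi$ with $\mathcal{O}(a^{-1}\log(1/\xi))$ uses of the unitary and its inverse.
The amplification sequence depends only on $a$ and $\xi$.
It can therefore be run in superposition over a control register, with the same error.

\begin{proof}[Proof of part (a)]
Enlarging entries of a table cannot destroy agreement.
Hence $\calA(T)\subseteq\calA(T^I)$ and $M(T)\le M(T^I)$ for every $I$.
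It follows that
\begin{equation}
\sum_IK_I^\dagger K_I=\sum_T\Bigl(\sum_{I\in\calA(T)}\frac1{M(T^I)}\Bigr)\ket T\!\bra T\preceq\openone ,
\end{equation}
so one failure operator completes the measurement.

Fix $I$.
The condition $I\in\calA(T)$ depends only on the selected entries, while $M(T^I)\ge1$ depends only on the others.
Thus $K_I=\Pi\otimes G_I^{1/2}$, where $\Pi$ acts on the selected registers and $G_I$ is diagonal on the others, with entries $1/M(T^I)$.
The input is a product state across this division.
After tracing out the unselected registers, outcome $I$ leaves the unnormalized state
\begin{equation}
\Pi(\rho_1\otimes\dots\otimes\rho_P)\Pi\cdot\bbE\Bigl[\frac1{M(T^I)}\Bigr],
\end{equation}
where the entries of row $j$ are drawn independently from $m_j$.
This is proportional to $\rho_\oplus$, which proves exactness.

The expectation is the same for all $N^P$ selections.
Jensen's inequality gives
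\begin{equation}
s=N^PZ\,\bbE\Bigl[\frac1{M(T^I)}\Bigr]\ge\frac{Z}{\bbE[M(T^I)]/N^P}.
\end{equation}
The denominator is the probability that a uniformly random selection in $T^I$ agrees.
Independently in each row $j$, this selection picks the inserted entry $\calY$ with probability $1/N$, and otherwise an entry with distribution $m_j$.
The denominator therefore equals $Z_{1/N}$.
\end{proof}

\begin{proof}[Proof of part (b)]
We discount the sources one at a time.
At step $j$, condition on the intersection $D$ of the sets drawn from all other sources.
If $D=\emptyset$, agreement is impossible with or without discounting.
Otherwise, the conditional probability of agreement is $q=\Pr[C_j\cap D\ne\emptyset]$, and $q\ge\eta$ because $D$ contains some class.
Discounting changes $q$ to $(1-\delta)q+\delta\le(1+\delta/\eta)q$.
Averaging over $D$ and multiplying over $j$, we obtain
\begin{equation}
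Z_\delta\le(1+\delta/\eta)^PZ\le e^{P\delta/\eta}Z .
\end{equation}
Now set $\delta=1/N$ and apply part (a).
For $N=\lceil P/\eta\rceil$, the expected number of attempts is at most $e$, and each uses $NP$ copies.
\end{proof}

\begin{proof}[Proof of part (c)]
For a table with $M(T)\ge1$, define
\begin{equation}
\ket{u_T}=\frac1{\sqrt{M(T)}}\sum_{I\in\calA(T)}\ket I .
\end{equation}
We first prepare this state, controlled on $T$, by a coherent version of the sampler of Ref.~\cite{klm}.
Compute reversibly
\begin{equation}
N_{jk}=|\{i:k\in C_{j,i}\}|,\qquad W_k=\prod_jN_{jk},\qquad W=\sum_kW_k .
\end{equation}
These integers have polynomially many bits.
Since $W=\sum_I|S_I|$, we have $M(T)\le W\le nM(T)$.
In particular, $W$ tells us whether $M(T)=0$.

Prepare $\sum_k\sqrt{W_k/W}\ket k$.
Controlled on $k$, prepare for each $j$ the uniform superposition of the $N_{jk}$ indices $i$ with $k\in C_{j,i}$.
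After uncomputing the integers, the state is
\begin{equation}
\frac1{\sqrt W}\sum_I\sum_{k\in S_I}\ket k\ket I .
\end{equation}
Subtract $\min S_I$ from the first register, modulo $n$.
The component in which this register is zero equals $\sqrt{M(T)/W}\ket0\ket{u_T}$, and has norm at least $n^{-1/2}$.
Fixed-point amplification gives a circuit $V_T$, controlled on $T$, with $\|V_T\ket0-\ket{u_T}\|\le\xi$ for all such $T$.
Here all ancillas are included and ideally return to zero.
The circuit has $\mathrm{poly}(n,P,N,\log(1/\xi))$ gates.

The protocol is implemented as follows.
\begin{enumerate}
\item Measure whether $M(T)\ge1$, and fail otherwise.
\item Apply $V_T$ to each of two fresh registers $\mathsf A$ and $\mathsf B$.
\item Controlled on $T$ and on the value $I$ in $\mathsf A$, apply $V_{T^I}^\dagger$ to $\mathsf B$. The table $T^I$ is computed in scratch space and then uncomputed.
\item Fail unless $\mathsf B$ and all ancillas are found in the zero state. Otherwise measure $\mathsf A$ to obtain $I$.
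\end{enumerate}
The projector in step~1 is diagonal and acts as the identity on the support of every $K_I$.
Since $\calA(T)\subseteq\calA(T^I)$, we have $\braket{u_{T^I}|u_T}=\sqrt{M(T)/M(T^I)}$.
With ideal circuits, outcome $I$ thus multiplies $\ket T$ by
\begin{equation}
\braket{I|u_T}\braket{u_{T^I}|u_T}
=\frac{\mathbf 1[I\in\calA(T)]}{\sqrt{M(T)}}\sqrt{\frac{M(T)}{M(T^I)}}
=\frac{\mathbf 1[I\in\calA(T)]}{\sqrt{M(T^I)}},
\end{equation}
which is Eq.~\eqref{eq:kraus}.
The calculation uses the three circuits only through the vectors $V_T\ket0$ and $V_{T^I}\ket0$.
The total error is therefore $\mathcal{O}(\xi)$, uniformly in the input.
\end{proof}

\begin{proof}[Proof of part (d)]
Measure all copies to obtain a table $T$, and fail if $W=0$.
To draw a uniform element of $\calA(T)$, choose $k$ with probability $W_k/W$.
Then choose in each row a uniform entry containing $k$, and accept the resulting selection $I$ if $k=\min S_I$.
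Each trial returns each agreeing selection with probability $1/W$, and the expected number of trials is $W/M(T)\le n$.
All probabilities are ratios of integers with polynomially many bits, so fair coins suffice.

Use this routine to draw $I$ uniformly from $\calA(T)$, and then $J$ uniformly from $\calA(T^I)$.
Return $S_I$ if $J\in\calA(T)$, and fail otherwise.
Given $T$, each $I\in\calA(T)$ is accepted with probability
\begin{equation}
\frac1{M(T)}\cdot\frac{M(T)}{M(T^I)}=\frac1{M(T^I)} .
\end{equation}
These are the outcome probabilities of the operators $K_I$ on $\ket T$.
Part (a), applied to the measured states, completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Theorem~\ref{thm:instance}}\label{A:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $B=\{2,\dots,n\}$, $a=\eta$ and $a'=\eta(1+9/h)\le1/2$.
We define two inputs.
In input $+$, the first $h$ sources put mass $a$ on $\calY$ and the rest on $\{1\}$.
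The next $h$ sources put mass $a'$ on $\calY$ and the rest on $B$.
Input $-$ is obtained by exchanging $a$ and $a'$.
If $P$ is odd, the last source puts all its mass on $\calY$.
Both inputs have floor $\eta$.

The intersection contains class $1$ exactly when all sources of the second group return $\calY$.
It contains any given class of $B$ exactly when all sources of the first group do.
With $r=(a'/a)^h\in[10,e^9]$, both inputs therefore have
\begin{equation}
Z=a^h+a'^h-(aa')^h=a^h\bigl(1+r-ra^h\bigr)=\Theta(\eta^h).
\end{equation}
On input $+$, the fused plausibility of class $1$ is $a'^h/Z\ge r/(1+r)>9/10$.
On input $-$, it is $a^h/Z\le1/(1+19r/20)<1/10$.
Moreover, class $1$ is the unique most plausible class on input $+$, and is not a most plausible class on input $-$.

A procedure of either kind thus yields a test, which answers $+$ if the returned set contains $1$ or the returned class is $1$.
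It answers $+$ with probability at least $4/5$ on input $+$ and at most $1/5$ on input $-$.
Suppose that its expected cost is at most $Q$ on both inputs.
Stop it and answer $-$ if it would exceed $\nu=\lfloor10Q\rfloor$ copies or calls.
By Markov's inequality, the two probabilities of answering $+$ still differ by at least $1/2$.

Encode each of the first $2h$ sources as $\cos\theta\ket{E}+\sin\theta\ket\calY$, where $E$ is $\{1\}$ or $B$, and $\sin^2\theta$ is the mass on $\calY$.
Between the two inputs, each angle changes by
\begin{equation}
\Delta=\arcsin\sqrt{a'}-\arcsin\sqrt a\le\sqrt2\,\bigl(\sqrt{a'}-\sqrt a\bigr)\le\frac9h\sqrt{\frac\eta2}.
\end{equation}

Consider copy access first.
Any two pairs of pure states with the same inner product are related by an isometry.
A copy of any of these sources can therefore be produced, by a known isometry, from one qubit in a state $\ket{\phi_\pm}$ with $\braket{\phi_+|\phi_-}=\cos\Delta$.
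However the test allocates its copies, it can be simulated from $\ket{\phi_\pm}^{\otimes\nu}$.
The trace distance of these states gives
\begin{equation}
\frac12\le\sqrt{1-\cos^{2\nu}\Delta}\le\sqrt\nu\,\Delta .
\end{equation}
Hence $10Q\ge\nu\ge h^2/(162\,\eta)$.

For circuit access, let $U_j$ be a fixed unitary preparing $\ket E$, followed by the rotation through $\theta$ in the plane spanned by $\ket E$ and $\ket\calY$.
The two versions of any call differ by at most $\Delta$ in operator norm.
Replacing the calls one at a time, as in the hybrid argument of Ref.~\cite{bbbv}, shows that the purified final states differ by at most $\nu\Delta$.
Hence $\nu\Delta\ge1/2$, and $Q\ge1/(20\Delta)\ge h/(128\sqrt\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Treat the masses $m_j(C)$ as variables.
Averaging $N$ copies of a source over the phases gives
\begin{equation}
\bbE_\varphi\bigl[(\ket{\psi_j}\!\bra{\psi_j})^{\otimes N}\bigr]=\sum_t\binom Nt\prod_Cm_j(C)^{t_C}\ket t\!\bra t .
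\end{equation}
Here $t$ ranges over vectors of occupation numbers with $\sum_Ct_C=N$, and $\ket t$ is the corresponding normalized symmetric state.
Let $F_S(m)$ be the averaged probability that the sampler returns the nonempty set $S$.
By the formula above, $F_S$ is a polynomial with nonnegative coefficients, homogeneous of degree $N$ in the variables of each source.

Exactness gives $F_S=\bar s\,m_\cap(S)/Z$, and therefore
\begin{equation}\label{eq:identity}
F_S\,m_\cap(\calY)=F_\calY\,m_\cap(S).
\end{equation}
Both sides are homogeneous of degree $N+1$ in each source, and they agree whenever all masses are positive and normalized.
They consequently agree on the whole positive orthant, so Eq.~\eqref{eq:identity} is an identity of polynomials.

Now $m_\cap(\calY)=\prod_jm_j(\calY)$.
The polynomial $m_\cap(\{1\})$ contains the monomial $\prod_jm_j(\{1\})$, and $\{1\}\ne\calY$, so none of the variables $m_j(\calY)$ divides it.
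By Eq.~\eqref{eq:identity} with $S=\{1\}$, each of these variables divides $F_\calY$.
Thus
\begin{equation}
g=\frac{F_\calY}{\prod_jm_j(\calY)}
\end{equation}
is a homogeneous polynomial of total degree $(N-1)P$ with nonnegative coefficients.
Equation~\eqref{eq:identity} gives $F_S=g\,m_\cap(S)$ for all nonempty $S$, and summing over $S$ gives $\bar s=gZ$.

Let $\delta=1/(NP)$, and let $m^\delta$ denote the discounted sources.
Each coordinate of $m^\delta$ is at least $1-\delta$ times the corresponding coordinate of $m$.
Hence
\begin{equation}
g(m^\delta)\ge(1-\delta)^{(N-1)P}g(m)\ge(1-\delta)^{NP-1}g(m)\ge g(m)/e .
\end{equation}
The success probability on $m^\delta$ is at most one, so $1\ge g(m^\delta)Z_\delta\ge g(m)Z_\delta/e$.
We conclude that $\bar s(m)=g(m)Z\le eZ/Z_\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:circuits}}\label{A:circuits}

A unitary \emph{block-encodes} an operator if it equals that operator once its ancillas are prepared in and projected onto zero.
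Besides phase estimation and fixed-point amplification, we use the following results.
\begin{enumerate}
\item[(F1)] Let $A$ be the product of a unitary with known projectors on its two sides, with singular values $\varsigma_k$ and right singular vectors $\ket{v_k}$. Let $R$ be an even real polynomial of degree $d$ with $|R|\le1$ on $[-1,1]$. Then $\sum_kR(\varsigma_k)\ket{v_k}\!\bra{v_k}$ can be block-encoded with $\mathcal{O}(d)$ uses of the unitary and its inverse~\cite{gslw}.
\item[(F2)] For $\beta\in(0,1]$ and $\xi\le1/2$, there is such a polynomial of degree $\mathcal{O}(\beta^{-1}\log(1/\xi))$ that is within $\xi$ of $\ln(1/x)/(2\ln(2/\beta))$ on $[\beta,1]$ \cite[Lemma~11]{gilyenli}.
\item[(F3)] From a block-encoding of a Hermitian operator $X$, the unitary $e^{itX}$ can be implemented to error $\xi$ with $\mathcal{O}(|t|+\log(1/\xi))$ uses~\cite{gslw}.
\item[(F4)] A nonnegative combination of unitaries with total weight at most one can be block-encoded with one use of the operation that applies them under the control of an index register~\cite{gslw}.
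\item[(F5)] Whether a quantum procedure accepts with probability at least $1/(2n)$ or at most $1/(8n)$ can be decided, with error probability $\xi$, from $\mathcal{O}(\sqrt n\log(1/\xi))$ uses of the procedure and its inverse~\cite{bhmt}.
\end{enumerate}
Every approximation below has a cost polylogarithmic in its inverse error.
The number of subroutine uses is polynomial in $n$, $P$, $1/\eta$ and $\log(1/\epsilon)$, and errors add over these uses.
We may therefore take all internal errors $\xi$ to be a sufficiently small inverse polynomial in $nP/(\eta\epsilon)$, which affects only the factors hidden by $\tO$.

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
\emph{Step 1: evolution under the log-plausibilities.}
Let $\Pi_{jk}$ project label qubit $k$ of source $j$ onto $\ket1$, and put $\ket{\psi_{jk}}=\Pi_{jk}\ket{\psi_j}/\sqrt{p_{jk}}$.
On a class register and a source register,
\begin{equation}
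\Bigl(\sum_k\ket k\!\bra k\otimes\Pi_{jk}\Bigr)(\openone\otimes U_j)(\openone\otimes\ket0\!\bra0)
=\sum_k\sqrt{p_{jk}}\,\ket k\!\bra k\otimes\ket{\psi_{jk}}\!\bra0 .
\end{equation}
The singular values $\sqrt{p_{jk}}$ lie in $[\sqrt\eta,1]$, and the right singular vectors are $\ket k\ket0$.
By (F1) and (F2) with $\beta=\sqrt\eta$, we can block-encode $H_j/(4\ln(2/\sqrt\eta))$ to error $\xi$ with $\tO(1/\sqrt\eta)$ calls, where $H_j=-\sum_k\ln p_{jk}\ket k\!\bra k$.
These operators commute, and their sum is
\begin{equation}
H=\sum_k\ell_k\ket k\!\bra k,\qquad\ell_k=-\ln w_k\in[0,P\ln(1/\eta)] .
\end{equation}
Applying (F3) to each source in turn implements $e^{itH}$ with $\tO(P(1+|t|)/\sqrt\eta)$ calls.
If $t$ is stored in a register with logarithmically many bits, we apply one controlled evolution per bit, at a logarithmic overhead.

\emph{Step 2: finding the scale.}
Let $\ell_*=\min_k\ell_k$.
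Phase estimation with base time $1/(1+P\ln(1/\eta))$ and largest evolution time $\mathcal{O}(1)$ estimates $\ell_k$ to within $1/2$ with probability at least $2/3$.
A median of $\mathcal{O}(\log n)$ repetitions lowers the failure probability to $1/(8n)$.
The cost is $\tO(P/\sqrt\eta)$ calls.

Run this estimate on a uniformly random $k$, and accept if the result is at most a given integer $u$.
The acceptance probability is at least $1/(2n)$ if $u\ge\ell_*+1/2$, and at most $1/(8n)$ if $u<\ell_*-1/2$.
Use the test (F5) to bisect the integers between $-1$ and $\lceil P\ln(1/\eta)\rceil+1$, whose endpoints count as rejected and accepted, respectively.
This returns an accepted $u$ such that $u-1$ is rejected.
Except with probability $\epsilon/2$, it follows that $\ell_*-1/2\le u<\ell_*+3/2$.
The number $L=u-2$ then satisfies
\begin{equation}\label{eq:scale}
\ell_*-5/2\le L\le\ell_* .
\end{equation}
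This step uses $\tO(P\sqrt{n/\eta})$ calls.

\emph{Step 3: converting phases into amplitudes.}
Set $\sigma^{-2}=4\ln(1/\xi)\ge1$, and let $\kappa(t)=[2\pi(t^2+1/4)]^{-1}$.
This Cauchy density satisfies $\int\kappa(t)e^{ity}dt=e^{-|y|/2}$.
For $x\ge0$, let $y$ be Gaussian with mean $x+1$ and variance $\sigma^2$.
Then
\begin{equation}\label{eq:filter}
f(x):=\int\kappa(t)\,e^{-\sigma^2t^2/2}\,e^{it(x+1)}\,dt=\bbE\,e^{-|y|/2},
\qquad\bbE\,e^{-y/2}=c\,e^{-x/2},
\end{equation}
where $c=e^{\sigma^2/8-1/2}\ge e^{-1/2}$.
By the Cauchy-Schwarz inequality and the Gaussian tail bound,
\begin{equation}
|f(x)-ce^{-x/2}|\le\bbE\bigl[e^{-y/2}\mathbf 1[y<0]\bigr]\le\sqrt{\bbE\,e^{-y}}\sqrt{\Pr[y<0]}\le e^{-1/(4\sigma^2)}=\xi .
\end{equation}
Restricting the integral in Eq.~\eqref{eq:filter} to $|t|\le3\ln(1/\xi)$ adds an error of at most $\xi$.
For $x\le P\ln(1/\eta)+3$, rounding $t$ in the factor $e^{it(x+1)}$ to a grid of spacing $\xi/(P\ln(1/\eta)+4)$ adds at most $\xi$ more.
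The result is a finite combination of phases with nonnegative weights of total at most one.

By Eq.~\eqref{eq:scale}, the spectrum of $H-L$ lies in this range of $x$.
Step~1 and (F4) therefore block-encode
\begin{equation}\label{eq:D}
c\,e^{-(H-L)/2}=c\,e^{L/2}\sum_k\sqrt{w_k}\,\ket k\!\bra k
\end{equation}
to error $\mathcal{O}(\xi)$ with $\tO(P/\sqrt\eta)$ calls.

\emph{Step 4: assembling the state.}
Apply this block-encoding to the uniform superposition of classes.
Controlled on $k$, prepare each $\ket{\psi_{jk}}$ in a fresh register by fixed-point amplification.
Since $p_{jk}\ge\eta$, this takes $\tO(P/\sqrt\eta)$ calls in total.
Up to the internal errors, the component with all ancillas zero is
\begin{equation}
\frac{c\,e^{L/2}}{\sqrt n}\sum_k\ket k\otimes\bigotimes_j\Pi_{jk}\ket{\psi_j}.
\end{equation}
A tuple $(C_1,\dots,C_P)$ occurs here once for each $k$ in its intersection, always with the same amplitude.
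Subtract the smallest element of the intersection from the class register, modulo $n$.
The component in which this register is also zero contains each agreeing tuple exactly once, and equals
\begin{equation}
\frac{c\,e^{L/2}}{\sqrt n}\;\Pi\bigotimes_j\ket{\psi_j}.
\end{equation}
By Eqs.~\eqref{eq:union} and~\eqref{eq:scale}, its squared norm is
\begin{equation}
\frac{c^2e^LZ}{n}\ge\frac{e^{-1}e^{L-\ell_*}}{n}\ge\frac{e^{-7/2}}{n}.
\end{equation}
Normalizing this vector magnifies the internal errors by at most $\mathcal{O}(\sqrt n)$.
Fixed-point amplification prepares it to error $\epsilon/2$ with $\mathcal{O}(\sqrt n\log(1/\epsilon))$ uses of the circuit above.
Including the failure probability of Step~2, the output is within trace distance $\epsilon$ of $\rho_\oplus$.
The total number of calls is $\tO(P\sqrt{n/\eta})$.
All other operations are reversible arithmetic, reflections, and state preparations in spaces of polynomial dimension.
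The only such space whose dimension depends polynomially on $1/\epsilon$ is the time register of Step~3.
Its weights are integrals of an explicit analytic density over intervals, whose partial sums can be computed to error $\xi$ in time polylogarithmic in $1/\xi$, so this register can be prepared one bit at a time.
This gives the stated gate count.
\end{proof}

\end{document}
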